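\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qb}[2]{\langle #1,#2\rangle}

\title[The universal Askey--Wilson algebra and leading monomials]{The Universal Askey--Wilson Algebra\\ and Leading Monomials in $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D80, 17B37}
\keywords{Askey--Wilson relations, equitable presentation, Casimir element}

\begin{document}

\begin{abstract}
Let $q$ be a nonzero element of an arbitrary field $\F$, with $q^4\neq1$. Terwilliger constructed an injective homomorphism from the universal Askey--Wilson algebra $\Delta=\Delta_q$ into $U_q(\mathfrak{sl}_2)\otimes\F[a^{\pm1},b^{\pm1},c^{\pm1}]$, and found the image of the Casimir element $\Omega$ of $\Delta$. We give a short proof of these results. Write the images of the generators $A$, $B$, $C$ and of the central elements $\alpha$, $\beta$, $\gamma$ in terms of the equitable generators. Their six leading monomials have linearly independent exponents, and this gives injectivity. Leading monomials also show that the image of $\Omega$ is a quadratic polynomial in the Casimir element of $U_q(\mathfrak{sl}_2)$. Its coefficients are read off from the top term and from a commutative quotient. The only result that we quote is the Poincar\'e--Birkhoff--Witt theorem for $U_q(\mathfrak{sl}_2)$.
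\end{abstract}

\maketitle

\section{Introduction}

Zhedanov \cite{zhedanov} defined the algebra AW(3) in order to capture the relations between the difference operator and the three-term recurrence of the Askey--Wilson polynomials \cite{aw}. Solutions to these relations inside $U=U_q(\mathfrak{sl}_2)$ were found by Granovski\u{\i} and Zhedanov \cite{gz}, and in a $\Z_3$-symmetric form by Wiegmann and Zabrodin \cite{wz}. The algebra $U$ has a $\Z_3$-symmetric feature of its own, namely the equitable generators $x$, $y$, $z$ of Ito, Terwilliger and Weng \cite{itw}.

In \cite{uaw} Terwilliger replaced the parameters of AW(3), other than $q$, by central elements $\alpha$, $\beta$, $\gamma$. The result is the universal Askey--Wilson algebra $\Delta$, with generators $A$, $B$, $C$ and a Casimir element $\Omega$. In \cite[Theorems 2.16--2.18]{main} he used $x$, $y$, $z$ to define a homomorphism
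\[
\natural:\Delta\to U\otimes\F[a^{\pm1},b^{\pm1},c^{\pm1}],
\]
computed $\Omega^\natural$, and proved that $\natural$ is injective. Huang later applied this injection to the center of $\Delta$ at roots of unity \cite{huang1}, and found a related injection of $\Delta$ into $U\otimes U\otimes U$ \cite{huang2}.

We recall how the argument in \cite{main} goes. The formula for $\Omega^\natural$ is verified by expanding it into eighteen coefficients, which symmetry reduces to eight. The proof of injectivity occupies \cite[Sections 6--9]{main}. It uses that formula, a basis of $\Delta$ involving $\Omega$, a $\Z$-grading of $U$ with special bases for its components, two propositions on algebraic independence, and a division into two cases. Bockting-Conrad and Huang \cite{bh} follow the same plan for the Racah algebra. We know of no other proof that $\natural$ is injective.

Our starting point is an observation. Order the monomials in $x,y,z,a,b,c$ lexicographically. Then the images of $A,B,C,\alpha,\beta,\gamma$ have the leading monomials
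\begin{equation}\label{eq:six}
xy\,bc^{-1},\qquad yz\,ca^{-1},\qquad xz\,ab^{-1},\qquad xyz\,a,\qquad xyz\,b,\qquad xyz\,c.
\end{equation}
The six exponent vectors are linearly independent. So the ordered products of $A,B,C,\alpha,\beta,\gamma$, which span $\Delta$, have images with distinct leading monomials, and $\natural$ is injective. This argument needs neither $\Omega$ nor a basis theorem for $\Delta$. The same ordering lets us derive the formula for $\Omega^\natural$ without expanding it.

Several ingredients are due to others. Proving injectivity by separating leading terms is a standard method. In a nearby setting it was used by Bonahon and Wong for the quantum trace \cite[Proposition 29]{bw}, and Przytycki and Sikora \cite{ps} used filtrations to find the center of a skein algebra and to exclude zero divisors. Filtrations are also used to study the center of $\Delta$ in \cite{uaw,huang1}. Our proof that $\natural$ exists is the calculation of \cite[Sections 3, 4]{main} in condensed form, and Lemma \ref{lem:basis} below is contained in \cite[Lemma 10.7]{main}, whose short proof we repeat. What we contribute is the observation \eqref{eq:six} and the derivation of $\Omega^\natural$.

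Section \ref{sec:results} contains the definitions and the statements, which are Theorems \ref{thm:hom}--\ref{thm:inj} and Corollary \ref{cor:domain}. The identities of Section \ref{sec:identities} give Theorem \ref{thm:hom} in Section \ref{sec:hom}. Leading monomials are introduced in Section \ref{sec:degree}. They give Theorem \ref{thm:cas} in Section \ref{sec:cas} and Theorem \ref{thm:inj} in Section \ref{sec:inj}. These last two sections can be read in either order.

\section{Statement of results}\label{sec:results}

Throughout, $\F$ is a field of any characteristic, $\N=\{0,1,2,\ldots\}$, and algebras are associative $\F$-algebras with $1$. The scalar $q\in\F$ is nonzero and satisfies $q^4\ne1$. It may be a root of unity. The scalars
\[
\kappa=q-q^{-1},\qquad \tau=q+q^{-1}
\]
are nonzero, since $\kappa\tau=q^2-q^{-2}$. For elements $u$, $v$ of an algebra we write
\[
\qb uv=\frac{quv-q^{-1}vu}{q-q^{-1}}.
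\]

\begin{Definition}[\cite{uaw}]\label{def:delta}
The \emph{universal Askey--Wilson algebra} $\Delta$ has generators $A$, $B$, $C$, subject only to the requirement that the elements
\begin{equation}\label{eq:delta}
\alpha=\qb BC+\tau A,\qquad \beta=\qb CA+\tau B,\qquad \gamma=\qb AB+\tau C
\end{equation}
be central. Its \emph{Casimir element} is
\begin{equation}\label{eq:omega}
\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma.
\end{equation}
\end{Definition}

\begin{Definition}[\cite{jantzen}]
The algebra $U=U_q(\mathfrak{sl}_2)$ has generators $e$, $f$, $k^{\pm1}$ and relations
\[
kk^{-1}=k^{-1}k=1,\qquad ke=q^2ek,\qquad kf=q^{-2}fk,\qquad ef-fe=\kappa^{-1}(k-k^{-1}).
\]
Its \emph{normalized Casimir element} is $\Lambda=\kappa^2ef+q^{-1}k+qk^{-1}$.
\end{Definition}

The next statement is the one result that we use without proof. It is given in \cite{jantzen} with $e$ and $f$ in the other order. The two forms are exchanged by the automorphism $e\leftrightarrow f$, $k\leftrightarrow k^{-1}$.

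\begin{Proposition}[{\cite[Theorem 1.5]{jantzen}}]\label{prop:pbw}
The products $e^rk^sf^t$ with $r,t\in\N$ and $s\in\Z$ form a basis of $U$.
\end{Proposition}

\begin{Definition}[\cite{itw}]
The \emph{equitable generators} of $U$ are $x$, $y^{\pm1}$, $z$, where
\begin{equation}\label{eq:xyz}
x=k^{-1}-q^{-1}\kappa\,ek^{-1},\qquad y=k,\qquad z=k^{-1}+\kappa f.
\end{equation}
Following \cite{main}, put
\[
\nu_x=\frac{yz-zy}{\kappa},\qquad \nu_y=\frac{zx-xz}{\kappa},\qquad \nu_z=\frac{xy-yx}{\kappa}.
\]
\end{Definition}

Substituting \eqref{eq:xyz} and using $ke=q^2ek$, $kf=q^{-2}fk$ gives $\qb xy=\qb yz=1$ and $\qb zx=k^{-2}+\kappa(ef-fe)k^{-1}$. Therefore
\begin{equation}\label{eq:equit}
\qb xy=\qb yz=\qb zx=1.
\end{equation}
Also $\kappa e=q(1-xy)$ and $\kappa f=z-y^{-1}$. So $x$, $y^{\pm1}$, $z$ do generate $U$, and
\begin{equation}\label{eq:lambda}
\Lambda=qx+q^{-1}y+qz-qxyz.
\end{equation}

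Let $R=\F[a^{\pm1},b^{\pm1},c^{\pm1}]$ be the Laurent polynomial algebra in three commuting variables. We regard $U$ and $R$ as subalgebras of $U\otimes R$ and drop the tensor signs. Abbreviate
\[
\bar a=a+a^{-1},\qquad \bar b=b+b^{-1},\qquad \bar c=c+c^{-1}.
\]
The four statements below are \cite[Theorems 2.16--2.18, Corollary 2.19]{main}, under the same hypotheses.

\begin{Theorem}\label{thm:hom}
There is exactly one algebra homomorphism $\natural:\Delta\to U\otimes R$ such that
\begin{equation}\label{eq:ABC}
\begin{aligned}
A^\natural&=ax+a^{-1}y+bc^{-1}\nu_z,\\
B^\natural&=by+b^{-1}z+ca^{-1}\nu_x,\\
C^\natural&=cz+c^{-1}x+ab^{-1}\nu_y.
\end{aligned}
\end{equation}
It satisfies
\begin{equation}\label{eq:abg}
\alpha^\natural=\bar a\Lambda+\bar b\bar c,\qquad
\beta^\natural=\bar b\Lambda+\bar c\bar a,\qquad
\gamma^\natural=\bar c\Lambda+\bar a\bar b.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:cas}
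We have $\Omega^\natural=\tau^2-\bar a^2-\bar b^2-\bar c^2-\bar a\bar b\bar c\,\Lambda-\Lambda^2$.
\end{Theorem}

\begin{Theorem}\label{thm:inj}
The map $\natural$ is injective.
\end{Theorem}

\begin{Corollary}\label{cor:domain}
A product of two nonzero elements of $\Delta$ is nonzero.
\end{Corollary}

\section{The elements $\Omega$, $\Lambda$ and some identities}\label{sec:identities}

It is known that $\Omega$ and $\Lambda$ are central \cite[Theorem 6.2]{uaw}, \cite[Lemma 2.7]{jantzen}. To keep the paper self-contained we prove both facts, with one calculation.

\begin{Lemma}\label{lem:central}
Let $X$, $Y$, $Z$ be elements of an algebra and let $\eta\in\F$. Suppose that
\[
\alpha_0=\qb YZ+\eta\tau X,\qquad \beta_0=\qb ZX+\eta\tau Y,\qquad \gamma_0=\qb XY+\eta\tau Z
\]
commute with $X$, $Y$, $Z$. Then
\[
\Gamma=qXYZ+\eta(q^2X^2+q^{-2}Y^2+q^2Z^2)-qX\alpha_0-q^{-1}Y\beta_0-qZ\gamma_0
\]
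is unchanged when $(X,Y,Z)$ is replaced by $(Y,Z,X)$, and it commutes with $X$, $Y$, $Z$.
\end{Lemma}

\begin{proof}
Let $\Gamma'$ be the element obtained by the replacement, which turns $(\alpha_0,\beta_0,\gamma_0)$ into $(\beta_0,\gamma_0,\alpha_0)$. Put
\[
D=\qb XY=\gamma_0-\eta\tau Z,\qquad E=\qb ZX=\beta_0-\eta\tau Y.
\]
Then $\Gamma-\Gamma'=q(XYZ-YZX)+\kappa YE-\kappa DZ$. This vanishes because $\kappa DZ=qXYZ-q^{-1}YXZ$ and $\kappa YE=qYZX-q^{-1}YXZ$.

Next, with $S=qZY+q^{-1}YZ$,
\begin{align*}
\Gamma X-X\Gamma'
&=-\eta(q^2XY^2-q^{-2}Y^2X)+\eta(q^2Z^2X-q^{-2}XZ^2)+\kappa(D\beta_0-E\gamma_0)\\
&=-\eta\kappa(qDY+q^{-1}YD)+\eta\kappa(qZE+q^{-1}EZ)+\kappa(D\beta_0-E\gamma_0)\\
&=\eta\kappa\tau\bigl(-(\gamma_0Y-\eta S)+(\beta_0Z-\eta S)+(\gamma_0Y-\beta_0Z)\bigr)=0.
\end{align*}
So $\Gamma$ commutes with $X$. By the cyclic symmetry just proved, it commutes with $Y$ and $Z$ too.
\end{proof}

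\begin{Corollary}\label{cor:central}
The element $\Omega$ is central in $\Delta$. The element $\Lambda$ is central in $U$, and
\begin{equation}\label{eq:lambda2}
\Lambda=qy+q^{-1}z+qx-qyzx.
\end{equation}
\end{Corollary}

\begin{proof}
For $(X,Y,Z)=(A,B,C)$ and $\eta=1$ we get $\Gamma=\Omega$. For $(X,Y,Z)=(x,y,z)$ and $\eta=0$ we get $\alpha_0=\beta_0=\gamma_0=1$ and $\Gamma=-\Lambda$.
\end{proof}

\begin{Note}\label{note:shift}
By the \emph{shift} we mean the substitution $(x,y,z;a,b,c)\to(y,z,x;b,c,a)$. It permutes the relations \eqref{eq:equit}, it sends $(\nu_x,\nu_y,\nu_z)$ to $(\nu_y,\nu_z,\nu_x)$, and by Lemma \ref{lem:central} it does not change the value of the expression \eqref{eq:lambda}. Hence any identity deduced from \eqref{eq:equit} and \eqref{eq:lambda} remains true after a shift.
\end{Note}

The relation $\qb xy=1$ says that $q(1-xy)=q^{-1}(1-yx)$, and the common value is $\nu_z$. Together with the shifted statements, this gives
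\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_z&=q(1-xy)=q^{-1}(1-yx),\\
\nu_x&=q(1-yz)=q^{-1}(1-zy),\\
\nu_y&=q(1-zx)=q^{-1}(1-xz).
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:table}
The entry in row $u$ and column $v$ of the following table is $\qb uv$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & y & z & \nu_x\\ \hline
x & 1 & 1-\tau\nu_y & \Lambda-\tau z\\
y & y^2 & 1 & 0\\
\nu_z & 0 & \Lambda-\tau x & 1-y^2
\end{array}
\]
\end{Lemma}

\begin{proof}
The entries $1$ and $y^2$ are clear. The entry $1-\tau\nu_y$ comes from $xz=1-q\nu_y$ and $zx=1-q^{-1}\nu_y$. The two zeros come from
\[
qy\nu_x=y-yzy=q^{-1}\nu_xy,\qquad q\nu_zy=y-yxy=q^{-1}y\nu_z.
\]
By \eqref{eq:lambda} and \eqref{eq:nu} we have the equations in the left column below. Those in the right column follow by shifting.
\begin{alignat*}{2}
x\nu_x&=\Lambda-q^{-1}y-qz,&\qquad z\nu_z&=\Lambda-q^{-1}x-qy,\\
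\nu_zz&=\Lambda-qx-q^{-1}y,&\qquad \nu_xx&=\Lambda-qy-q^{-1}z.
\end{alignat*}
These give the two entries that contain $\Lambda$. They also give
\begin{align*}
q\nu_z\nu_x&=\nu_z-(\nu_zz)y=q-\Lambda y+q^{-1}y^2,\\
q^{-1}\nu_x\nu_z&=\nu_z-y(z\nu_z)=q^{-1}-y\Lambda+qy^2,
\end{align*}
and the difference of these is $\kappa(1-y^2)$.
\end{proof}

\section{The proof of Theorem \ref{thm:hom}}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $A^\natural,\ldots,\gamma^\natural$ stand for the right-hand sides in \eqref{eq:ABC} and \eqref{eq:abg}. To compute $\qb{A^\natural}{B^\natural}$, weight the rows of the table in Lemma \ref{lem:table} by $a$, $a^{-1}$, $bc^{-1}$ and the columns by $b$, $b^{-1}$, $ca^{-1}$, and add. The two terms in $y^2$ cancel, leaving
\[
\qb{A^\natural}{B^\natural}=\bar a\bar b+\bar c\Lambda-\tau(cz+c^{-1}x+ab^{-1}\nu_y)=\gamma^\natural-\tau C^\natural.
\]
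By Note \ref{note:shift}, also $\qb{B^\natural}{C^\natural}=\alpha^\natural-\tau A^\natural$ and $\qb{C^\natural}{A^\natural}=\beta^\natural-\tau B^\natural$. The elements $\alpha^\natural$, $\beta^\natural$, $\gamma^\natural$ are central by Corollary \ref{cor:central}. Thus $A^\natural$, $B^\natural$, $C^\natural$ satisfy the relations of Definition \ref{def:delta}, so $\natural$ exists and satisfies \eqref{eq:abg}. It is determined by its values on the generators.
\end{proof}

\section{Leading monomials}\label{sec:degree}

Let $T$ be the subalgebra of $U\otimes R$ generated by $R$ and $x$, $y$, $z$. It contains the image of $\natural$. A \emph{monomial} is a product $x^hy^iz^ja^rb^sc^t$ with $h,i,j\in\N$ and $r,s,t\in\Z$. Its \emph{exponent} is $(h,i,j;r,s,t)\in\Z^6$.

\begin{Lemma}\label{lem:straight}
Let $w$ be a word in which the letters $x$, $y$, $z$ occur $h$, $i$, $j$ times. Let $n_{uv}$ be the number of pairs of positions in $w$ with a letter $u$ to the left of a letter $v$. Then
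\[
w-q^{2(n_{yx}+n_{zy}-n_{zx})}\,x^hy^iz^j
\]
is an $\F$-linear combination of products $x^{h'}y^{i'}z^{j'}\ne x^hy^iz^j$ with $h'\le h$, $i'\le i$, $j'\le j$.
\end{Lemma}

\begin{proof}
By \eqref{eq:equit},
\[
yx=q^2xy+1-q^2,\qquad zy=q^2yz+1-q^2,\qquad zx=q^{-2}xz+1-q^{-2}.
\]
Each rule swaps two adjacent letters that are out of order, at the cost of a factor $q^{\pm2}$ and a multiple of the word with those two letters deleted. Use induction on the length of $w$, and for fixed length on $n_{yx}+n_{zy}+n_{zx}$.
\end{proof}

\begin{Lemma}\label{lem:basis}
The monomials form an $\F$-basis of $T$.
\end{Lemma}

\begin{proof}
They span by Lemma \ref{lem:straight}. For independence it is enough to treat the products $x^hy^iz^j$ in $U$. Expand such a product using \eqref{eq:xyz}, and collect the powers of $k$ in the middle. The result is a nonzero multiple of $e^hk^{i-h}f^j$ plus a combination of terms $e^rk^sf^t$ with $r+t<h+j$. In a nontrivial linear relation, the terms with $h+j$ maximal would therefore contradict Proposition \ref{prop:pbw}.
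\end{proof}

\begin{Definition}
Order $\Z^6$ lexicographically. For $0\neq u\in T$, the \emph{degree} $\deg u\in\Z^6$ is the greatest exponent of a monomial that occurs in $u$. The coefficient of this \emph{leading monomial} is denoted by $\operatorname{lc}(u)$.
\end{Definition}

Nonzero elements of $T$ with distinct degrees are linearly independent, since in a linear relation nothing could cancel the greatest leading monomial.

\begin{Lemma}\label{lem:deg}
Let $u,v\in T$ be nonzero, with $\deg u=(h,i,j;\ldots)$ and $\deg v=(h',i',j';\ldots)$. Then $uv\ne0$, and
\[
\deg(uv)=\deg u+\deg v,\qquad \operatorname{lc}(uv)=q^{2(ih'+ji'-jh')}\operatorname{lc}(u)\operatorname{lc}(v).
\]
\end{Lemma}

\begin{proof}
For two monomials this is Lemma \ref{lem:straight}. The general case follows because the lexicographic order is preserved by addition.
\end{proof}

By \eqref{eq:lambda}, the leading monomial of $\Lambda$ is $xyz$. By \eqref{eq:nu}, those of $\nu_z$, $\nu_x$, $\nu_y$ are $xy$, $yz$, $xz$. So \eqref{eq:ABC} and \eqref{eq:abg} give
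\begin{equation}\label{eq:degrees}
\begin{aligned}
\deg A^\natural&=(1,1,0;\,0,1,-1),&\qquad \deg\alpha^\natural&=(1,1,1;\,1,0,0),\\
\deg B^\natural&=(0,1,1;\,-1,0,1),&\qquad \deg\beta^\natural&=(1,1,1;\,0,1,0),\\
\deg C^\natural&=(1,0,1;\,1,-1,0),&\qquad \deg\gamma^\natural&=(1,1,1;\,0,0,1).
\end{aligned}
\end{equation}

\section{The proof of Theorem \ref{thm:cas}}\label{sec:cas}

In this section coefficients are taken in $R$, with respect to the $R$-basis $\{x^hy^iz^j\}$ of $T$. Let $W$ be the $R$-span of the products $x^hy^iz^j$ with $h,i,j\le2$. By Lemma \ref{lem:straight}, $W$ contains every word in which no letter occurs more than twice. In particular it contains $1$, $\Lambda$, $\Lambda^2$.

\begin{Lemma}\label{lem:commutant}
An element of $W$ that commutes with $A^\natural$ and $B^\natural$ lies in $R+R\Lambda+R\Lambda^2$.
\end{Lemma}

\begin{proof}
The power $\Lambda^n$ has coefficients in $\F$ and leading monomial $x^ny^nz^n$. So by subtracting $R$-multiples of $\Lambda^2$, $\Lambda$, $1$ in turn from the given element, we reach $v\in W$ in which $x^2y^2z^2$, $xyz$, $1$ have coefficient zero. This $v$ still commutes with $A^\natural$ and $B^\natural$.

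Suppose that $v\ne0$, and write $\deg v=(h,i,j;\ldots)$. Compare leading coefficients by means of Lemma \ref{lem:deg} and \eqref{eq:degrees}. From $vA^\natural=A^\natural v$ we get $q^{2i}=q^{2h}$, and from $vB^\natural=B^\natural v$ we get $q^{2j}=q^{2i}$. Now $h,i,j\in\{0,1,2\}$, and $1$, $q^2$, $q^4$ are distinct because $q^4\ne1$. Hence $h=i=j$, against the construction of $v$. So $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cas}]
By \eqref{eq:lambda} and \eqref{eq:nu}, each of $A^\natural,\ldots,\gamma^\natural$ is an $R$-combination of words with no repeated letter. Moreover $A^\natural$ omits $z$, $B^\natural$ omits $x$, and $C^\natural$ omits $y$. So \eqref{eq:omega} shows that $\Omega^\natural\in W$. By Corollary \ref{cor:central} and Lemma \ref{lem:commutant},
\[
\Omega^\natural=p_0+p_1\Lambda+p_2\Lambda^2\qquad\text{for some }p_0,p_1,p_2\in R.
\]

To find $p_2$, work modulo the $R$-span of the words of length at most $5$. By Lemma \ref{lem:straight} this does not affect the coefficient of $x^2y^2z^2$. Using \eqref{eq:nu}, and then \eqref{eq:lambda} and \eqref{eq:lambda2},
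\[
\Omega^\natural\equiv qA^\natural B^\natural C^\natural\equiv q\,(-qxy)(-q^{-1}zy)(-qzx)=-(qxyz)(qyzx)\equiv-\Lambda^2.
\]
Therefore $p_2=-1$.

To find $p_0$ and $p_1$, consider the commutative algebra $R[\varepsilon]/(\varepsilon^2-1)$, which has the $R$-basis $1$, $\varepsilon$. The assignment $e,f\mapsto0$, $k^{\pm1}\mapsto\varepsilon$ respects the relations of $U$. So it defines an $R$-algebra homomorphism $\varphi$ from $U\otimes R$ to this algebra. Under $\varphi$,
\[
x,y,z\mapsto\varepsilon,\qquad \nu_x,\nu_y,\nu_z\mapsto0,\qquad \Lambda\mapsto\tau\varepsilon,\qquad
A^\natural\mapsto\bar a\varepsilon,\qquad A^\natural\alpha^\natural\mapsto\tau\bar a^2+\bar a\bar b\bar c\,\varepsilon,
\]
and similarly for $B^\natural$ and $C^\natural$. Since $q^2-q\tau=q^{-2}-q^{-1}\tau=-1$, formula \eqref{eq:omega} gives
\[
p_0+p_1\tau\varepsilon-\tau^2=\varphi(\Omega^\natural)=-\bar a^2-\bar b^2-\bar c^2-\tau\bar a\bar b\bar c\,\varepsilon.
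\]
As $\tau\neq0$, we conclude that $p_0=\tau^2-\bar a^2-\bar b^2-\bar c^2$ and $p_1=-\bar a\bar b\bar c$.
\end{proof}

\section{The proof of Theorem \ref{thm:inj}}\label{sec:inj}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By \eqref{eq:delta},
\begin{gather*}
BA=q^2AB-q\kappa(\gamma-\tau C),\qquad CB=q^2BC-q\kappa(\alpha-\tau A),\\
CA=q^{-2}AC+q^{-1}\kappa(\beta-\tau B).
\end{gather*}
These rules put any word in $A$, $B$, $C$ into alphabetical order, up to a scalar factor and shorter words with coefficients in $\F[\alpha,\beta,\gamma]$. By induction on the length, $\Delta$ is spanned by
\begin{equation}\label{eq:span}
A^iB^jC^\ell\alpha^r\beta^s\gamma^t,\qquad i,j,\ell,r,s,t\in\N.
\end{equation}
Put $n=r+s+t$. By Lemma \ref{lem:deg} and \eqref{eq:degrees}, the image of the product \eqref{eq:span} is nonzero and has degree
\[
(n+i+\ell,\ \ n+i+j,\ \ n+j+\ell;\ \ r-j+\ell,\ \ s+i-\ell,\ \ t-i+j).
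\]
This vector of integers determines $i,j,\ell,r,s,t$. Indeed, its last three coordinates add up to $n$. The first three then give $i+\ell$, $i+j$, $j+\ell$, and hence $i$, $j$, $\ell$. Finally the last three give $r$, $s$, $t$.

Thus the images of the products \eqref{eq:span} have distinct degrees, so they are linearly independent. A linear map that takes a spanning family to a linearly independent family is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domain}]
The map $\natural$ embeds $\Delta$ in $T$, and Lemma \ref{lem:deg} applies.
\end{proof}

\begin{Note}
The proof also shows that the products \eqref{eq:span} form a basis of $\Delta$. So we recover \cite[Theorem 4.1]{uaw} along the way.
\end{Note}

\begin{thebibliography}{99}

\bibitem{aw}
Askey R., Wilson J., Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, \emph{Mem. Amer. Math. Soc.} \textbf{54} (1985), no.~319.

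\bibitem{bh}
Bockting-Conrad S., Huang H.-W., The universal enveloping algebra of $\mathfrak{sl}_2$ and the Racah algebra, arXiv:1907.02135.

\bibitem{bw}
Bonahon F., Wong H., Quantum traces for representations of surface groups in $\mathrm{SL}_2(\mathbb C)$, \emph{Geom. Topol.} \textbf{15} (2011), 1569--1615, arXiv:1003.5250.

\bibitem{gz}
Granovski\u{\i} Ya.I., Zhedanov A.S., Linear covariance algebra for $\mathrm{SL}_q(2)$, \emph{J. Phys. A} \textbf{26} (1993), L357--L359.

\bibitem{huang1}
Huang H.-W., Center of the universal Askey--Wilson algebra at roots of unity, arXiv:1509.08719.

\bibitem{huang2}
Huang H.-W., An embedding of the universal Askey--Wilson algebra into $U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)$, arXiv:1611.02130.

\bibitem{itw}
Ito T., Terwilliger P., Weng C.-W., The quantum algebra $U_q(\mathfrak{sl}_2)$ and its equitable presentation, \emph{J. Algebra} \textbf{298} (2006), 284--301, arXiv:math/0507477.

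\bibitem{jantzen}
Jantzen J.C., Lectures on quantum groups, \emph{Graduate Studies in Mathematics}, Vol.~6, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{ps}
Przytycki J.H., Sikora A.S., Skein algebras of surfaces, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 1309--1332.

\bibitem{uaw}
Terwilliger P., The universal Askey--Wilson algebra, \emph{SIGMA} \textbf{7} (2011), 069, 24 pages, arXiv:1104.2813.

\bibitem{main}
Terwilliger P., The universal Askey--Wilson algebra and the equitable presentation of $U_q(\mathfrak{sl}_2)$, \emph{SIGMA} \textbf{7} (2011), 099, 26 pages, arXiv:1107.3544.

\bibitem{wz}
Wiegmann P.B., Zabrodin A.V., Algebraization of difference eigenvalue equations related to $U_q(\mathfrak{sl}_2)$, \emph{Nuclear Phys. B} \textbf{451} (1995), 699--724.

\bibitem{zhedanov}
Zhedanov A.S., ``Hidden symmetry'' of Askey--Wilson polynomials, \emph{Theoret. and Math. Phys.} \textbf{89} (1991), 1146--1157.

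\end{thebibliography}

\end{document}
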